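\documentclass[11pt,oneside]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\Ga}{\mathbf{G}_{\rm a}}
\newcommand{\Gm}{\mathbf{G}_{\rm m}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\A}{\mathbf{A}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\rH}{{\rm H}}
\newcommand{\sn}{{\rm sn}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\coker}{coker}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
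\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{\textbf{THE PICARD FUNCTOR OF A SINGULAR NON-PROPER SCHEME}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rosengarten showed that, on smooth test schemes, the Picard functor of a regular scheme of finite type over a field is a smooth group scheme modulo a lattice. We prove this for all seminormal schemes and algebraic stacks, and on all geometrically seminormal test schemes, and we show that both conditions are optimal. With no hypothesis at all on the singularities, we prove the same statement for an increasing union of smooth group schemes with unipotent successive quotients.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

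\section{Introduction}

The line bundles on a proper scheme $X$ over a field $K$ are parametrized by a group scheme, by work of Grothendieck, Murre \cite{murre}, and Oort \cite{oort}. Without properness this fails even for $\A^1$, because $\Pic(R[t])\neq\Pic(R)$ when the reduced ring $R$ is not seminormal \cite{traverso,swan}. One remedy, proposed by Raynaud and first pursued by Achet \cite{achet}, is to allow only smooth test schemes. The \'etale sheafification of $T\mapsto\Pic(X\times T)$ on smooth $K$-schemes is called the {\em restricted Picard functor} $\Pic^+_{X/K}$.

Call a commutative \'etale $K$-group scheme $E$ a {\em lattice} if $E(K_s)$ is free of finite rank. For a commutative group scheme $G$, write $G^t$ for the union of the components that have finite order in $G/G^0$. Rosengarten \cite[Th.\,1.3]{ros} proved that if $X$ is a {\em regular} scheme of finite type, then $\Pic^+_{X/K}\simeq G/E$, where $G$ is smooth with finitely generated component group and $E\subset G^t$ is a lattice. He calls such a sheaf {\em almost-representable}. In this paper we remove the hypothesis on the singularities of $X$, and we find the exact class of test schemes on which the resulting description is valid.

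\begin{definition}
A {\em test scheme} is a finite type $K$-scheme $T$ that is geometrically seminormal, meaning that $T_L$ is seminormal for every finite extension $L/K$. We denote by $\Pic^{\sn}_{X/K}$ the \'etale sheafification of $T\mapsto\Pic(X\times T)$ on the category of test schemes.
\end{definition}

Geometrically normal schemes and nodal curves are examples of test schemes. The restriction of $\Pic^{\sn}_{X/K}$ to smooth schemes is $\Pic^+_{X/K}$.

Singularities of $X$ create a new obstacle to representability. If $X=\Spec K[x^2,x^3,y]$, then the conductor square shows that $\Pic^+_{X/K}$ is the functor $T\mapsto\Gamma(T,\calO_T)[y]$, an infinite direct sum of copies of $\Ga$. Our main result says that an infinite unipotent part is the only new phenomenon, and that it does not occur for seminormal $X$.

\begin{theorem}\label{main}
Let $K$ be any field, and let $X$ be any $K$-scheme of finite type or, more generally, any algebraic stack of finite presentation over $K$. Then
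\[
\Pic^{\sn}_{X/K}\simeq G/E,\qquad G=\varinjlim\,(G_0\subset G_1\subset\cdots),
\]
where:
\begin{itemize}
\item[(i)] each $G_n$ is a smooth commutative $K$-group scheme with finitely generated component group, and is a closed subgroup scheme of $G_{n+1}$;
\item[(ii)] each $G_n/G_0$ is unipotent of finite type, and in characteristic $p>0$ it is killed by a power of $p$ independent of $n$;
\item[(iii)] $E\subset G_0^t$ is a lattice.
\end{itemize}
The sheaf $G^0:=\varinjlim G_n^0$, with its map to $\Pic^{\sn}_{X/K}$, is unique up to unique isomorphism. If $X$ is seminormal, for instance normal, then one may take $G=G_0$.
\end{theorem}

Seminormality appears twice here, once for $X$ and once for the test schemes. Each time it is the optimal condition, in the following sense.

\begin{theorem}\label{optimal}
Let $X$ and $T$ be $K$-schemes of finite type.
\begin{itemize}
\item[(i)] $X$ is seminormal if and only if $\Pic^+_{Y/K}$ is almost-representable for every smooth $X$-scheme $Y$ of finite type.
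\item[(ii)] $T$ is geometrically seminormal if and only if, for every regular finite type $K$-scheme $Y$ with $\Pic^+_{Y/K}=0$, the sheaf associated to $T'\mapsto\Pic(Y\times T')$ on the small \'etale site of $T$ vanishes.
\end{itemize}
\end{theorem}

An individual non-seminormal scheme may still have almost-representable Picard functor. We determine when this happens in characteristic $0$, and for affine schemes in all characteristics.

\begin{theorem}\label{criteria}
Let $X$ be a $K$-scheme of finite type, with seminormalization $\nu\colon X^{\sn}\to X$.
\begin{itemize}
\item[(i)] If the non-seminormal locus of $X$ is proper over $K$, then $\Pic^+_{X/K}$ is almost-representable.
\item[(ii)] If $X$ is affine, then $\Pic^+_{X/K}$ is almost-representable if and only if $X_{\rm red}$ is seminormal away from finitely many closed points.
\item[(iii)] If ${\rm char}(K)=0$, then $\Pic^+_{X/K}$ is almost-representable if and only if the map $\rH^i(X,\calO)\to\rH^i(X^{\sn},\calO)$ has finite-dimensional cokernel for $i=0$ and finite-dimensional kernel for $i=1$.
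\end{itemize}
The same statements hold for $\Pic^{\sn}_{X/K}$.
\end{theorem}

For non-affine schemes in characteristic $p$ we do not give a necessary and sufficient condition. The situation there is more complicated. In characteristic $0$, Theorem \ref{main} implies that the N\'eron--Severi group $\Pic(X_{K_s})/G^0(K_s)$ is always finitely generated. In every characteristic $p>0$ we construct an integral variety for which it is not (Example \ref{nsexample}). So the groups $G_n/G_0$ cannot be required to be connected.

Besides \cite{ros}, the closest earlier results concern smooth $X$ over a perfect field, with the characteristic exponent inverted. In that setting Barbieri-Viale and Kahn \cite[Prop.\,3.4.1]{bvk} proved that $\Pic^+_{X/K}$ is a $1$-motivic sheaf, and Mannisto \cite[Prop.\,2.10]{mannisto} extended this to smooth stacks. Mannisto deduced that, over an algebraically closed field and after inverting $p$, the Picard group of such a stack is an extension of a finitely generated group by a divisible one. He left open whether inverting $p$ is necessary \cite[\S1]{mannisto}, and Corollary \ref{semiab} shows that it is not. For singular non-proper schemes, finiteness properties of the abstract group $\Pic(X)$ were studied by Guralnick, Jaffe, Raskind, and Wiegand \cite{gjrw}. For proper schemes over perfect fields, the relation between seminormality and the unipotent part of the Picard scheme is due to Geisser \cite{geisser}.

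Let us outline the proof of Theorem \ref{main}. It does not use the main theorem of \cite{ros}, although it begins, as that paper does, with an alteration \cite{dejong} and flat descent. We perform the descent over an open subset of a normal projective variety whose complement has codimension at least $2$. All spaces of sections that occur are then finite-dimensional, so no bound on descent data has to be proved. To reach singular $X$, we describe a seminormal scheme by a diagram $Y_1\rightrightarrows Y_0$ of normal schemes finite over it. Descent through such a diagram is not effective, but we show that effectivity is a closed condition. The same fact, with the roles of $X$ and the test scheme exchanged, extends line bundles across a boundary over a seminormal base. This is what lets us enlarge the class of test schemes. Finally, we pass from $X^{\sn}$ to $X$ in finitely many steps, each governed by a derivation.

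The paper is organized as follows. In \S\ref{formalsec} we prove permanence properties of the relevant classes of sheaves. In \S\ref{finitesec} we study descent through finite covers, and in \S\ref{opensec} restriction to open subschemes. The seminormal case of Theorem \ref{main} is proved in \S\ref{snsec}, and the general case in \S\ref{generalsec}. In \S\ref{structuresec} we prove Theorems \ref{optimal} and \ref{criteria} and give the example mentioned above.

\subsection{Notation And Conventions}

We write $K_s\subset\overline K$ for separable and algebraic closures of $K$, and $p$ for the characteristic when it is positive. Unless the context indicates otherwise, schemes are of finite type over $K$, group schemes are commutative and locally of finite type, stacks are algebraic and of finite presentation over $K$, and products are over $K$.

We use the following standard facts on seminormality \cite{traverso,swan,gt}. A scheme $X$ is seminormal if and only if it is reduced and every finite bijection $X'\to X$, with $X'$ reduced and trivial residue field extensions, is an isomorphism. The seminormalization $\nu\colon X^{\sn}\to X$ is a finite bijection with trivial residue field extensions. It commutes with smooth base change, so it is also defined for stacks.

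A {\em sheaf} is an \'etale sheaf of abelian groups on the category of test schemes. We abbreviate $\Pic^{\sn}_{X/K}$ to $\sP_X$. For a $K$-vector space $V$ and a $K$-algebra $A$, we put
\[
\underline V(T):=V\otimes_K\Gamma(T,\calO),\qquad \sU_A(T):=(A\otimes_K\Gamma(T,\calO))^\times .
\]
We write $\sU_X:=\sU_{\Gamma(X,\calO)}$, so that $\sU_X(T)$ is the group of units on $X\times T$. Sheaves are evaluated on test schemes over $K_s$ by passing to the limit over finite separable extensions of $K$. This operation is exact and detects isomorphisms, and it takes $\sP_X$ and $\sU_X$ to the corresponding sheaves for $X_{K_s}$. A test scheme is geometrically reduced, so its smooth locus is dense and its $K_s$-points are schematically dense.

\section{Almost-representable sheaves}\label{formalsec}

In this section we set up the formal part of the argument, which is modeled on \cite[\S3]{bvk} and \cite[\S\S2,\,5]{ros}. Everything in this section holds, with the same proofs, on the site of smooth $K$-schemes.

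An {\em algebraic group} will mean a smooth commutative $K$-group scheme of finite type. We use three standard facts.
\begin{itemize}
\item[(G1)] For a group scheme $G$, the Zariski closure of a Galois-stable subgroup of $G(K_s)$ is a smooth closed $K$-subgroup. In particular, $G$ defines the same sheaf as its maximal smooth subgroup \cite[Lem.\,C.4.1]{cgp}.
\item[(G2)] If a homomorphism of algebraic groups has smooth scheme-theoretic kernel, then its image and cokernel as sheaves are its usual image and cokernel. This is because smooth surjections have sections \'etale locally.
\item[(G3)] A sheaf that is an extension of one smooth group scheme by another is a smooth group scheme. Indeed, as an \'etale locally trivial torsor it is a smooth separated algebraic space, and a separated group algebraic space over a field is a scheme \cite[Tag 0B8G]{stacks}.
\end{itemize}
The smoothness hypothesis in (G2) matters: the cokernel of $p\colon\Gm\to\Gm$ is a nonzero sheaf.

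A sheaf is {\em discrete} if it is represented by an \'etale group scheme with finitely generated group of $K_s$-points. Discrete sheaves are stable under subsheaves, quotients, and extensions. For subsheaves, this holds because every nonempty test scheme over $K_s$ has a rational point. A homomorphism with discrete kernel and cokernel is an {\em almost-isomorphism}. These are stable under composition.

\begin{definition}
An {\em ind-group} is a sheaf $H=\varinjlim H_n$, where $H_0\subset H_1\subset\cdots$ are closed immersions of algebraic groups, each $H_n/H_0$ is unipotent, and in characteristic $p$ the sheaf $H/H_0$ is killed by a power of $p$. A sheaf is {\em almost-representable} if it receives an almost-isomorphism from an algebraic group. It is {\em ind-almost-representable} if it receives one from an ind-group.
\end{definition}

Proposition \ref{presentation} below shows that this agrees with the terminology of the introduction.

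\begin{definition}
A subsheaf $F'\subset F$ is {\em closed} if it has the following property. Let $T$ be a smooth connected $K_s$-scheme and $s\in F(T)$, and suppose that $s(t)\in F'(K_s)$ for a dense set of $t\in T(K_s)$. Then $s$ lies in $F'$ over some nonempty open subset of $T$.
\end{definition}

In checking this, we may replace $T$ by a nonempty connected \'etale $T$-scheme. Preimages of closed subsheaves are closed. The trivial subsheaf is closed in discrete sheaves, in ind-groups, and in the sheaves $\underline V$ and $\sU_A$.

\begin{lemma}\label{indgroups}
Algebraic groups and ind-groups are each stable under closed subsheaves and under extensions.
\end{lemma}

\begin{proof}
Let $F$ be a closed subsheaf of an algebraic group $H$, and let $H'$ be the closure of $F(K_s)$. Then $F\subset H'$, by density of $K_s$-points in test schemes. Applying the definition of closedness to $(H'_{K_s})^0$, we find a nonempty open $\Omega\subset H'_{K_s}$ whose inclusion is a section of $F$. The translates of $\Omega$ by the dense subgroup $F(K_s)$ cover $H'_{K_s}$. Hence $F=H'$.

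If $F$ is closed in an ind-group $H$, then $F_n:=F\cap H_n$ is therefore a smooth closed subgroup of $H_n$. The algebraic group $F_n/F_0$ is a subsheaf of $H_n/H_0$. In characteristic $0$ it is then a closed subgroup, and in characteristic $p$ it is killed by the same power of $p$. In both cases it is unipotent, so $F$ is an ind-group.

Extensions of algebraic groups are covered by (G3). Let $0\to A\to F\to B\to0$ be exact, with $A$ and $B$ ind-groups. Choose a quasi-compact \'etale cover $q\colon T\to B_n$ that lifts to $s\in F(T)$. Consider $s(t_1)-s(t_2)$ on $T\times_{B_n}T$, and $s(t_1)+s(t_2)-s(t_3)$ on $\{q(t_1)+q(t_2)=q(t_3)\}\subset T^3$. These are sections of $A$ over smooth schemes of finite type, so they lie in some $A_{m(n)}$. Thus $s$ defines a homomorphic section $\sigma_n\colon B_n\to F/A_{m(n)}$. Enlarging the $m(n)$ inductively, we may assume that they increase strictly and that $\sigma_n$ restricts to $\sigma_{n-1}$ modulo $A_{m(n)}$.

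The preimages $F_n\subset F$ of the $\sigma_n(B_n)$ form an increasing sequence of algebraic groups with union $F$. For $j\le n$, the sheaf $F_n/F_j$ is an extension of $B_n/B_j$ by $A_{m(n)}/A_{m(j)}$. It is thus a unipotent algebraic group, of bounded exponent in characteristic $p$. Finally, $F_j$ is a closed subscheme of $F_n$, being a fiber of the $F_j$-torsor $F_n\to F_n/F_j$.
\end{proof}

\begin{lemma}\label{exttorsion}
If $H$ is an ind-group and $E$ is discrete, then $\Ext^i(H,E)$ is torsion for $i\le2$.
\end{lemma}

\begin{proof}
First let $H$ be a connected algebraic group. An abelian sheaf $H$ has a functorial resolution by finite direct sums of sheaves $\Z[H^r]$ (the Breen--Deligne resolution \cite[Th.\,4.5]{scholze}; the explicit partial resolution of \cite[\S2.1]{bbm} suffices for $i\le 2$). This gives a spectral sequence converging to $\Ext^*(H,E)$ whose $E_1$-terms are finite sums of groups $\rH^b(H^r,E)$. Since $H^r$ is normal and geometrically connected, this group is $E(K)$ for $b=0$ and is torsion for $b>0$. So $0\to H$ induces an isomorphism of spectral sequences after tensoring with $\Q$, which proves the claim.

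A finite group is killed by an integer, so the claim follows for all algebraic groups. It remains to treat $H/H_0$. In characteristic $p$ it is killed by an integer. In characteristic $0$ it is a direct sum of copies of $\Ga$, and $\Ext^i(\Ga,E)=0$ because this group is both torsion and a $\Q$-vector space.
\end{proof}

\begin{proposition}\label{permanence}
\leavevmode
\begin{itemize}
\item[(i)] Almost-representable sheaves and ind-almost-representable sheaves are each stable under quotients by discrete subsheaves, closed subsheaves, and extensions.
\item[(ii)] The kernel of a map from an almost-representable sheaf to an ind-almost-representable sheaf is almost-representable.
\end{itemize}
\end{proposition}

\begin{proof}
(i) The assertion on quotients is clear. If $H\to F$ is an almost-isomorphism and $F'\subset F$ is closed, then $H\times_FF'$ is closed in $H$ and maps to $F'$ by an almost-isomorphism. So the second assertion follows from Lemma \ref{indgroups}.

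Let $0\to F_1\to F\to F_2\to0$ be exact, and let $H_i\to F_i$ be almost-isomorphisms from ind-groups. If both $H_i$ are algebraic groups, then so are all the ind-groups constructed below. We may replace $F$ by any sheaf that maps to it by an almost-isomorphism. Pulling back, we may thus assume that $F_2=H_2$.

Let $I\subset F_1$ be the image of $H_1$, and put $D:=F_1/I$. The class of $F/I$ in $\Ext^1(H_2,D)$ is killed by some $n>0$, so multiplication by $n$ on $D$ extends to a map $r\colon F/I\to D$. Its kernel is an extension of $\ker(H_2\to D/nD)$ by $D[n]$, hence an ind-group. Replacing $F$ by the preimage of $\ker(r)$, and $H_2$ by $\ker(r)$, we may assume that $F_1=H_1/E$ with $E$ discrete. Dividing $H_1$ by the finite group $E_{\rm tors}$, we may assume that $E$ is a lattice.

The obstruction to lifting the class of $F$ to $\Ext^1(H_2,H_1)$ lies in $\Ext^2(H_2,E)$, so it is killed by some $m>0$. Push out $0\to E\to H_1\to F_1\to0$ along $m\colon E\to E$ to obtain
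\[
0\longrightarrow E\longrightarrow H_1'\longrightarrow F_1\longrightarrow0 .
\]
Here $H_1'$ is an extension of $E/mE$ by $H_1$, hence an ind-group, and for this sequence the obstruction vanishes. Therefore $F=H/E$ for an extension $H$ of $H_2$ by $H_1'$, and $H$ is an ind-group.

(ii) Let $f\colon F\to F'$ be the map. Choose almost-isomorphisms $H\to F$ and $H'\to F'$, with $H$ a connected algebraic group and $H'$ an ind-group. By connectedness, $H$ maps into the image of $H'$. So $W:=H\times_{F'}H'$ is an extension of $H$ by a discrete sheaf. By (G3) it is a smooth group scheme, and $W^0\to H$ is a finite \'etale surjection. Replacing $H$ by $W^0$, we may assume that $f$ lifts to $H\to H'$. The kernel of this lift is closed in $H$, hence an algebraic group, and it maps to $\ker(f)$ by an almost-isomorphism.
\end{proof}

\begin{proposition}\label{presentation}
An ind-almost-representable sheaf $F$ has a presentation $G/E$ satisfying {\rm(i)--(iii)} of Theorem \ref{main}, and $G^0\to F$ is unique up to unique isomorphism. One may take $G=G_0$ if and only if $F$ is almost-representable.
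\end{proposition}

\begin{proof}
Let $H\to F$ be an almost-isomorphism. For some finite Galois $L/K$, finitely many elements of $F(L)$ generate its cokernel. They define a map to $F$ from a lattice $\Lambda=\Z[\Spec L]^r$, and $H\oplus\Lambda\to F$ is surjective with discrete kernel $E_1$. After reindexing, $E_1\subset H_0\oplus\Lambda$. By Maschke's theorem there is a lattice $E_2\subset E_1$ that maps isomorphically onto a finite index subgroup of the image of $E_1$ in $\Lambda$. Then $G_n':=(H_n\oplus\Lambda)/E_2$ is an extension of $\Lambda/E_2$ by $H_n$, and $E_1/E_2\subset(G_0')^t$. Dividing $G'_n$ and $E_1/E_2$ by the torsion subgroup of the latter gives $G_n$ and $E$, with $G_n/G_j=H_n/H_j$. If $H=H_0$, then $G=G_0$. Conversely, if $G=G_0$, then $G^0\to F$ is an almost-isomorphism from an algebraic group.

For uniqueness, it suffices to show that every homomorphism $C\to F$ from a connected algebraic group lifts uniquely to $G^0$. The map $(C\times_FG)^0\to C$ is a finite \'etale surjection whose kernel lies in $E$, so it is an isomorphism. This gives a lift, which is unique because $\Hom(C,E)=0$.
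\end{proof}

\section{Descent through finite covers}\label{finitesec}

In this section we show that, for finite covers which need not be flat, effectivity of descent is a closed condition.

Let $Y_\bullet$ be a diagram of schemes $d_0,d_1\colon Y_1\rightrightarrows Y_0$. A {\em line bundle on $Y_\bullet\times T$} is a pair $(L,\phi)$, with $L$ a line bundle on $Y_0\times T$ and $\phi\colon d_0^*L\xrightarrow{\sim}d_1^*L$. We impose no cocycle condition. Let $\sP_{Y_\bullet}$ be the sheaf associated to the presheaf of isomorphism classes of such pairs. With $\partial(u):=d_0^*u/d_1^*u$, there is an exact sequence
\begin{equation}\label{glueseq}
\sU_{Y_0}\xrightarrow{\ \partial\ }\sU_{Y_1}\longrightarrow\sP_{Y_\bullet}\longrightarrow\sP_{Y_0}\xrightarrow{d_0^*-d_1^*}\sP_{Y_1}.
\end{equation}

\begin{lemma}\label{finitealg}
For two homomorphisms $A\rightrightarrows B$ of finite $K$-algebras, the cokernel of $\partial\colon\sU_A\to\sU_B$ is an algebraic group.
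\end{lemma}

\begin{proof}
The unit group scheme of a finite $K$-algebra is open in an affine space, hence smooth. The scheme-theoretic kernel of $\partial$ is the unit group scheme of the equalizer of the two maps, so (G2) applies.
\end{proof}

\begin{definition}
A {\em gluing diagram} for a scheme $X$ is a diagram $Y_\bullet$ of finite $X$-schemes $\pi_i\colon Y_i\to X$ such that $\calO_X$ is the equalizer of $\pi_{0*}\calO_{Y_0}\rightrightarrows\pi_{1*}\calO_{Y_1}$.
\end{definition}

This condition is preserved by flat base change. It implies that pullback of line bundles from $X\times T$ to $Y_\bullet\times T$ is fully faithful, so $\sP_X\subset\sP_{Y_\bullet}$. We call a pair in the essential image {\em effective}.

\begin{proposition}\label{effective}
Let $Y_\bullet$ be a gluing diagram for $X$. Suppose that $K=K_s$, that $T$ is smooth, and that $(L,\phi)$ is a line bundle on $Y_\bullet\times T$ whose fiber is effective for a dense set of $t\in T(K)$. Then $(L,\phi)$ is effective. Consequently, over any field, $\sP_X$ is closed in $\sP_{Y_\bullet}$.
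\end{proposition}

\begin{proof}
Consider the map of coherent sheaves on $X\times T$
\[
\Delta\colon\pi_{0*}L\longrightarrow\pi_{1*}d_1^*L,\qquad e\longmapsto\phi(d_0^*e)-d_1^*e .
\]
We must show that $\ker\Delta$ is invertible and that $\pi_0^*\ker\Delta\to L$ is an isomorphism. Let $S$ be the strict henselization of $X\times T$ at a closed point, and write $\Delta\colon M_0\to M_1$ for the induced map of finite $S$-modules. It suffices to find $e\in M_0$ that generates $L$ on $Y_0\times_X\Spec S$ and satisfies $\Delta e=0$. Indeed, $(L,\phi)$ is then trivial over $S$, and for the trivial pair our assertion is the definition of a gluing diagram.

Let $\m\subset\calO_X$ be the ideal of the image in $X$ of our closed point, and let $Y_{i,n}\subset Y_i$ be defined by $\m^n$. These are finite $K$-schemes, so $\sP_{Y_{0,n}}=0$. By \eqref{glueseq} and Lemma \ref{finitealg}, $\sP_{Y_{\bullet,n}}$ is an algebraic group. The morphism $T\to\sP_{Y_{\bullet,n}}$ given by $(L,\phi)$ vanishes at every $t$ with effective fiber, so it is zero. Thus $(L,\phi)$ is trivial on $Y_{\bullet,n}\times T$, \'etale locally on $T$. Hence for every $n\geq 1$ there is an $e_n\in M_0$ that generates $L$ modulo $\m^n$ and satisfies $\Delta e_n\in\m^nM_1$.

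By the Artin--Rees lemma, $\m^nM_1\cap\Delta(M_0)\subset\Delta(\m M_0)$ for large $n$. So there is an $e\equiv e_n\pmod{\m M_0}$ with $\Delta e=0$. It generates $L$ by Nakayama's lemma.
\end{proof}

The next lemma is a form of Traverso's description of seminormal rings by gluings \cite{traverso}.

\begin{lemma}\label{normalgluing}
A seminormal scheme $X$ has a gluing diagram with $Y_0$ and $Y_1$ normal.
\end{lemma}

\begin{proof}
By Noetherian induction, there is a finite disjoint union $Y_0$ of normalizations of integral closed subschemes of $X$ such that every point of $X$ has a preimage in $Y_0$ with the same residue field. Let $Y_1$ be the normalization of $(Y_0\times_XY_0)_{\rm red}$. Let $X'$ be the relative spectrum of the equalizer of $\pi_{0*}\calO\rightrightarrows\pi_{1*}\calO$. Then $X'$ is reduced and finite over $X$, and $Y_0\to X'$ is surjective.

Two geometric points of $X'$ with the same image in $X$ lift to a point of $Y_0\times_XY_0$, hence of $Y_1$, and so they are equal. Thus $X'\to X$ is bijective. Its residue field extensions are trivial by the choice of $Y_0$. Since $X$ is seminormal, $X'=X$.
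\end{proof}

\section{Restriction to open subschemes}\label{opensec}

In this section we compare a regular scheme with a dense open subscheme. For smooth $T$ this is elementary, because the product with $T$ is again regular (compare \cite[Lem.\,5.2]{ros}). Our task is to allow singular $T$.

\begin{lemma}\label{hartogs}
Let $W\subset Y$ be an open subscheme containing all associated points, and let $T^\circ$ be a dense open in a reduced scheme $T$. Suppose that two line bundles on $Y\times T$ are identified over $W\times T$. If the isomorphism extends over $Y\times T^\circ$, then it extends uniquely over $Y\times T$.
\end{lemma}

\begin{proof}
For $y\notin W$ and $t\notin T^\circ$, choose nonzerodivisors in the maximal ideals of $\calO_{Y,y}$ and $\calO_{T,t}$. They form a regular sequence at any point of $Y\times T$ over $y$ and $t$. So the depth is at least $2$ at each point outside $(W\times T)\cup(Y\times T^\circ)$, and both the isomorphism and its inverse extend.
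\end{proof}

For a test scheme $T$, we denote by $T_i$ its reduced irreducible components, and by $T_i^\circ$ the intersection of $T_i$ with the smooth locus of $T$.

\begin{proposition}\label{boundary}
Let $W$ be a dense open in a regular scheme $X$, and let $\Div$ be the lattice of divisors on $X_{K_s}$ supported outside $W_{K_s}$. There is an exact sequence
\[
0\longrightarrow\sU_X\longrightarrow\sU_W\longrightarrow\Div\longrightarrow\sP_X\longrightarrow\sP_W .
\]
\end{proposition}

\begin{proof}
We may assume that $K=K_s$. Let $T$ be a connected test scheme, $L$ a line bundle on $X\times T$, and $s$ a trivialization over $W\times T$. It suffices to show that $(L,s)\simeq(\calO(D\times T),1)$ for a unique $D\in\Div(K)$. Such a $D$ is determined by the fiber over any closed point of $T$, since a Cartier divisor that vanishes after a field extension is zero.

If $T$ is smooth, then $D$ exists, because $X\times T$ is regular and its prime divisors outside $W\times T$ are pulled back from $X$. In general we thus get a divisor $D_i$ that works over $T_i^\circ$, hence over $T_i$ by Lemma \ref{hartogs}. If $T_i$ meets $T_j$, then $D_i=D_j$ by uniqueness. So all the $D_i$ are equal, and we conclude by Lemma \ref{hartogs} again.
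\end{proof}

The following consequence is a sheaf version of a classical theorem on units; compare \cite[\S1]{gjrw}, \cite{jaffe}, and \cite[Prop.\,2.1]{ros2}.

\begin{corollary}\label{units}
Let $A$ be a subalgebra of a reduced finitely generated $K$-algebra, and let $A_0\subset A$ be the ring of elements algebraic over $K$. Then $A_0$ is finite over $K$, and $\sU_A/\sU_{A_0}$ is a lattice.
\end{corollary}

\begin{proof}
Embed $A$ in $B=\Gamma(W,\calO)$ with $W$ regular and affine. Let $X$ be the regular locus of a normal projective compactification of $W$. By normality, $B_0:=\Gamma(X,\calO)$ is finite over $K$ and consists of the algebraic elements of $B$. Thus $A_0=A\cap B_0$ and $\sU_{A_0}=\sU_A\cap\sU_{B_0}$. Hence $\sU_A/\sU_{A_0}\subset\sU_W/\sU_X\subset\Div$.
\end{proof}

We now turn to surjectivity. We use the Ramanujam--Samuel theorem \cite[IV$_4$, Th.\,21.14.1]{ega} in the following form. On a smooth scheme over a normal finite type $K$-scheme, a Weil divisor that is Cartier at the generic points of all fibers is Cartier. The next proposition is a version of this over a seminormal base. For $\Gm\subset\A^1$, much more precise results are due to Weibel \cite{weibel}.

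\begin{proposition}\label{extendsmooth}
Let $K=K_s$. Let $W$ be a dense open in a smooth scheme $Y$, and assume that the prime divisors $D_j$ of $Y$ outside $W$ are geometrically integral. If $T$ is seminormal, then every line bundle $L$ on $W\times T$ extends to $Y\times T$, \'etale locally on $T$.
\end{proposition}

\begin{proof}
Let $C$ be a normal connected $T$-scheme of finite type. Write $L_C$ as the bundle of a divisor and take its closure in $Y\times C$. By the Ramanujam--Samuel theorem this closure is Cartier, so $L_C$ extends. The prime divisors of $Y\times C$ outside $W\times C$ are the $D_j\times C$. So the extensions of $L_C$, taken up to (necessarily unique) isomorphism, form a torsor under $\bigoplus_j\Z D_j$. The same holds for $\Spec\overline K$ in place of $C$. Therefore restriction to any $\overline K$-point of $C$ is a bijection on extensions.

Fix $t\in T(\overline K)$ and an extension of $L_t$ to $Y_{\overline K}$. Choose a gluing diagram $T_\bullet$ for $T$ with normal terms. Since $T_0$ and $T_1$ are finite over $T$, we may replace $T$ by an \'etale neighborhood of $t$ so that each of their connected components has exactly one $\overline K$-point over $t$. On each component, take the extension that agrees at this point with the chosen one. Both pullbacks of the resulting extension over $T_0$ equal the resulting extension over $T_1$.

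We have obtained a line bundle on $T_\bullet\times Y$ whose restriction to $T_\bullet\times W$ is the pullback of $L$. Apply Proposition \ref{effective}, with $T$ in the role of $X$ and $Y$ as the smooth parameter scheme. It shows that our bundle descends to $T\times Y$. The descended bundle extends $L$ by full faithfulness.
\end{proof}

\begin{proposition}\label{extendregular}
Let $U$ be a regular scheme that admits a finite flat surjection $f\colon V\to U$, with $V$ smooth over a finite extension $K'$ of $K$. Then $\sP_U\to\sP_W$ is surjective for every dense open $W\subset U$.
\end{proposition}

\begin{proof}
We may assume that $K=K_s$ and that $U$ and $V$ are connected, so $K'/K$ is purely inseparable. Put $W':=f^{-1}(W)$. After a finite extension of $K'$, which replaces $V$ by a finite flat cover, the prime divisors of $V$ outside $W'$ are geometrically integral over $K'$.

Let $T$ be a test scheme and $L$ a line bundle on $W\times T$. The scheme $T_{K'}$ is seminormal and has the same \'etale site as $T$. By Proposition \ref{extendsmooth} over $K'$, we may assume that $f^*L$ extends to a line bundle $M$ on $V\times T$, and that $T$ is connected.

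Let $d_0,d_1\colon V\times_UV\to V$ be the projections. By flatness, the preimage of $W$ contains all associated points of $V\times_UV$. Let $D$ be a divisor on $V$ supported outside $W'$, and let $S\subset T$ be a subscheme. Say that $D$ is {\em good over $S$} if the descent datum on $f^*L$ extends to an isomorphism $d_0^*M(D)\simeq d_1^*M(D)$ over $(V\times_UV)\times S$.

The bundle $L$ extends over the regular scheme $U\times T_i^\circ$, and the pullback of this extension to $V\times T_i^\circ$ has the form $M(D_i)$. So $D_i$ is good over $T_i^\circ$, hence over $T_i$ by Lemma \ref{hartogs}. If $t\in T_i\cap T_j$ is a closed point, then $D_i$ and $D_j$ are both good over $t$. Thus the Cartier divisors $d_0^*(D_i-D_j)$ and $d_1^*(D_i-D_j)$ agree after extending scalars to the residue field of $t$, and so they agree. It follows that $D_i$ and $D_j$ are good over the same subschemes.

By connectedness, $D_1$ is good over every $T_i$, and hence over $T$ by Lemma \ref{hartogs}. The extended isomorphism satisfies the cocycle condition, by schematic density. So $M(D_1)$ descends to an extension of $L$ over $U\times T$.
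\end{proof}

\section{Almost-representability in the seminormal case}\label{snsec}

In this section we prove that $\sP_X$ is almost-representable for seminormal $X$. Call an open subscheme {\em big} if its complement has codimension at least $2$.

\begin{lemma}\label{genericbc}
Let $j\colon U\to X$ be a big open in a normal scheme, $T$ a smooth connected scheme, and $\sE$ a vector bundle on $U\times T$. Then $\overline\sE:=(j\times1)_*\sE$ is coherent. After shrinking $T$, it is $T$-flat and $\overline\sE_t=j_*(\sE_t)$ for all $t\in T(K)$.
\end{lemma}

\begin{proof}
Let $\sF$ be a coherent extension of $\sE^\vee$ to $X\times T$. By normality, $\overline\sE=\sF^\vee$ and $j_*(\sE_t)=(\sF_t)^\vee$. On each member of a finite affine cover, dualize a presentation of $\sF$ to get an exact sequence $0\to\sF^\vee\to\calO^b\to\calO^a\to Q\to0$. Shrink $T$ so that each $Q$ is $T$-flat. Then $\sF^\vee$ is $T$-flat and the sequences remain exact on fibers, so $(\sF^\vee)_t=(\sF_t)^\vee$.
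\end{proof}

The first part of the next lemma adapts the known argument that the Cartier classes form a constructible, hence closed, subgroup of a group of Weil divisor classes; see \cite{bgs} and \cite[125]{kollar}.

\begin{lemma}\label{bigopen}
Let $j\colon U\to X$ be a big open in a normal scheme.
\begin{itemize}
\item[(i)] The map $\sP_X\to\sP_U$ is injective with closed image.
\item[(ii)] If $X$ is proper and $g\colon Z\to U$ is finite flat, then $\Gamma(Z,\calO)$ is finite over $K$, and the trivial subsheaf is closed in $\sP_Z$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $K=K_s$.

(i) The equality $j_*\calO_U=\calO_X$ persists after taking the product with any test scheme, which gives injectivity. Let $T$ be smooth and connected, and let $L$ be a line bundle on $U\times T$ such that $L_t$ extends to $X$ for a dense set of $t\in T(K)$. Shrink $T$ as in Lemma \ref{genericbc}. For such $t$ the fiber $\overline L_t$ is invertible, so by flatness $\overline L$ is invertible along $X\times\{t\}$. The locus where $\overline L$ is not invertible has constructible image in $T$. This image misses a dense set, so it misses a nonempty open set.

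(ii) The first assertion holds because $j_*g_*\calO_Z$ is coherent. Let $T$ be smooth and connected, and let $L$ be a line bundle on $Z\times T$ with $L_t$ trivial for a dense set of $t\in T(K)$. Apply Lemma \ref{genericbc} to $g_*L$ and $g_*L^{-1}$, and then generic cohomology and base change to $X\times T\to T$. After shrinking $T$, every section of $L_t^{\pm1}$ lifts to a section of $L^{\pm1}$. Choose $t$ with $L_t$ trivial, and lift a trivialization and its inverse to sections $s$ and $s'$. Then $ss'\in\Gamma(Z,\calO)\otimes\Gamma(T,\calO)$ equals $1$ at $t$. Since $\Gamma(Z,\calO)$ is finite over $K$, this element is a unit over a neighborhood of $t$, and there $s$ trivializes $L$.
\end{proof}

\begin{theorem}\label{seminormal}
If $X$ is a seminormal stack, then $\sP_X$ is almost-representable.
\end{theorem}

\begin{proof}
We use Proposition \ref{permanence} throughout without further mention.

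{\em Step 1: normal schemes.} We may assume that $X$ is integral. Let $\overline X$ be a normal projective variety birational to $X$. By \cite[Th.\,4.1, Rem.\,4.2]{dejong}, there is a generically finite surjection $\overline Y\to\overline X$ with $\overline Y$ integral, projective, and smooth over a finite extension of $K$. The Picard functor of the proper $K$-scheme $\overline Y$ may be computed in the \'etale topology and is a group scheme \cite[\S\S8.1--8.2]{blr}. Its component group is finitely generated \cite[Exp.\,XIII, Th.\,5.1]{sga6}. By (G1), $\sP_{\overline Y}$ is almost-representable.

Let $U\subset\overline X$ be the largest regular open over which $\overline Y\to\overline X$ is finite flat, and let $V\subset\overline Y$ be its preimage. The open $U$ is big, because torsion-free modules over a discrete valuation ring are flat. By Propositions \ref{boundary} and \ref{extendregular}, $\sP_V$ is a quotient of $\sP_{\overline Y}$ by a discrete sheaf, so it is almost-representable.

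Now $Y_\bullet:=(V\times_UV\rightrightarrows V)$ is a gluing diagram for $U$. By Lemmas \ref{bigopen}(ii) and \ref{finitealg}, the sequence \eqref{glueseq} exhibits $\sP_{Y_\bullet}$ as an extension of a closed subsheaf of $\sP_V$ by an algebraic group. So $\sP_{Y_\bullet}$ is almost-representable, and by Proposition \ref{effective} so is $\sP_U$.

Let $W$ be a common dense open of $U$ and the regular locus $X_{\rm reg}$. Then $\sP_W$ is almost-representable, again by Propositions \ref{boundary} and \ref{extendregular}. In particular it is a quotient of a smooth group scheme, so each of its sections is locally pulled back from a smooth scheme $T$. For such $T$, line bundles on $W\times T$ extend to the regular scheme $X_{\rm reg}\times T$. Hence $\sP_{X_{\rm reg}}\to\sP_W$ is surjective. Its kernel is discrete, so $\sP_{X_{\rm reg}}$ is almost-representable. By Lemma \ref{bigopen}(i), so is $\sP_X$.

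{\em Step 2: seminormal schemes.} We first claim that if $Y_\bullet$ is any diagram of reduced schemes with $\sP_{Y_0}$ and $\sP_{Y_1}$ almost-representable, then $\sP_{Y_\bullet}$ is almost-representable. Let $A_0$ and $B_0$ be the rings of global functions algebraic over $K$ on $Y_0$ and $Y_1$. By Corollary \ref{units} and the snake lemma,
\[
\coker(\sU_{A_0}\xrightarrow{\partial}\sU_{B_0})\longrightarrow\coker(\sU_{Y_0}\xrightarrow{\partial}\sU_{Y_1})
\]
is an almost-isomorphism. Its source is an algebraic group by Lemma \ref{finitealg}. The claim now follows from \eqref{glueseq}. For a seminormal scheme $X$, combine the claim with Step 1, Lemma \ref{normalgluing}, and Proposition \ref{effective}.

{\em Step 3: stacks.} Choose a smooth surjection $Y_0\to X$ and an \'etale surjection $Y_1\to R:=Y_0\times_XY_0$, with $Y_0$ and $Y_1$ affine. Both are seminormal, so $\sP_{Y_\bullet}$ is almost-representable by Step 2. Pullback of line bundles from $X\times T$ to $Y_\bullet\times T$ is fully faithful. A pair $(L,\phi)$ lies in the essential image exactly when $\phi$ descends to $R\times T$ and satisfies the cocycle condition.

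Let $Z_1:=Y_1\times_RY_1$, and let $Z_2$ be the algebraic space of triples $(a,b,c)\in Y_1^3$ such that $c=b\circ a$ in the groupoid $R$. The two conditions say that the units $\phi_a^{-1}\phi_{a'}$ on $Z_1\times T$ and $\phi_c^{-1}\phi_b\phi_a$ on $Z_2\times T$ equal $1$. These units are multiplicative in $(L,\phi)$ and depend only on its isomorphism class. So $\sP_X$ is the kernel of a homomorphism $\sP_{Y_\bullet}\to\sU_{Z_1\sqcup Z_2}$, and is therefore closed in $\sP_{Y_\bullet}$.
\end{proof}

\section{Descent through the seminormalization}\label{generalsec}

In this section we pass from $X^{\sn}$ to an arbitrary stack $X$. The treatment of nilpotents is modeled on Oort's d\'evissage in the proper case \cite{oort}.

\begin{lemma}\label{chain}
The map $\nu$ factors into finite morphisms $X^{\sn}=X_0\to X_1\to\cdots\to X_m=X$, each of which is a map $g\colon X'\to X''$ of one of the following two types.
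\begin{itemize}
\item[(a)] The map $g$ is a closed immersion whose ideal $M$ is contained in, and annihilated by, the nilradical of $\calO_{X''}$.
\item[(b)] The stack $X'$ is reduced, $\calO_{X''}\subset g_*\calO_{X'}$, and there is an ideal $J\subset g_*\calO_{X'}$ with $g_*\calO_{X'}=\calO_{X''}+J$ and $J^2\subset\calO_{X''}$. In this case we put $M:=g_*\calO_{X'}/\calO_{X''}$.
\end{itemize}
Each $M$ is supported over the non-seminormal locus of $X$. If $X$ is reduced, only type {\rm(b)} is needed.
\end{lemma}

\begin{proof}
The powers of the nilradical factor $X_{\rm red}\to X$ into maps of type (a). So let $X$ be reduced, and put $A:=\calO_X\subset B:=\nu_*\calO_{X^{\sn}}$. Suppose that $A\ne B$. Let $\mathfrak r$ be the radical in $B$ of the conductor ${\rm Ann}_A(B/A)$. Its formation commutes with smooth base change, so it makes sense on a stack. We have $A+\mathfrak r^n=A$ for large $n$. For $n\ge1$, the extension $A+\mathfrak r^{n+1}\subset A+\mathfrak r^n$ is of type (b), with $J=\mathfrak r^n$.

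On a smooth chart, $A/(A\cap\mathfrak r)\subset B/\mathfrak r$ is a finite extension of reduced rings which is bijective on spectra and has trivial residue field extensions. It is therefore an isomorphism at generic points. So the support of $B/(A+\mathfrak r)$ is strictly smaller than that of $B/A$. Replace $A$ by $A+\mathfrak r$ and conclude by Noetherian induction.
\end{proof}

Consider one such step, and let $R$ be any $K$-algebra. In type (a) we have an exact sequence on $X''_R$
\begin{equation}\label{typea}
0\longrightarrow M_R\xrightarrow{x\mapsto1+x}\Gm\longrightarrow g_*\Gm\longrightarrow0 .
\end{equation}
In type (b), $M=J/(J\cap\calO_{X''})$ is a $g_*\calO_{X'}$-module killed by $J$, and the projection $\delta\colon g_*\calO_{X'}\to M$ is a derivation with kernel $\calO_{X''}$. This gives an exact sequence on $X''_R$
\begin{equation}\label{typeb}
0\longrightarrow\Gm\longrightarrow g_*\Gm\xrightarrow{u\mapsto u^{-1}\delta u}M_R\longrightarrow0 .
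\end{equation}
For surjectivity, note that $g$ is a universal homeomorphism and $JM=0$. So a local section $x$ of $J_R$ gives a unit $1+x$ near the support of $M_R$, and this unit maps to the class of $x$.

We take cohomology (lisse-\'etale cohomology in the case of stacks) and sheafify. As $g$ is finite, the result is an exact sequence
\begin{equation}\label{stepseq}
\sU_{X'}\xrightarrow{\ \lambda\ }\underline V\longrightarrow\sP_{X''}\longrightarrow\sP_{X'}\longrightarrow\underline{V'} .
\end{equation}
Here $(V,V')$ is $(\rH^1(M),\rH^2(M))$ in type (a), and $(\rH^0(M),\rH^1(M))$ in type (b). These spaces have at most countable dimension, since they can be computed from a hypercover by affine schemes of finite type.

\begin{lemma}\label{cokerlambda}
The sheaf $\coker\lambda$ is ind-almost-representable. It is almost-representable if $V$ is finite-dimensional.
\end{lemma}

\begin{proof}
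Let $A:=\Gamma(X',\calO)$, with nilradical $I$. In both types, $V$ is an $A$-module killed by $I$, and $\lambda(u)=u^{-1}\delta u$ for a $K$-derivation $\delta\colon A\to V$. This is clear in type (b). In type (a), take for $\delta$ the connecting map of $0\to M\to\calO_{X''}\to\calO_{X'}\to0$. If the $u_i$ are local lifts of $u$, then $\lambda(u)$ is the class of the cocycle $u_i/u_j-1=u^{-1}(u_i-u_j)$, as claimed.

Since $IV=0$, the subspace $\delta I$ is an $A$-submodule, and $\lambda(1+x)=\delta x$ for sections $x$ of $\underline I$. The map $\sU_A\to\sU_{A/I}$ is surjective with kernel $1+\underline I$. So the cokernel is unchanged if we replace $A$ by $A/I$ and $V$ by $V/\delta I$. Now $A$ embeds in the ring of functions on the reduction of an affine chart covering $X'$, so Corollary \ref{units} applies to it.

The map $\lambda$ sends $\sU_{A_0}$ into $\underline{V_0}$, where $V_0:=A_0\cdot\delta A_0$ is finite-dimensional. The scheme-theoretic kernel of $\sU_{A_0}\to\underline{V_0}$ is the unit group of the subalgebra $A_0\cap\ker\delta$, so it is smooth. By (G2), the image is a smooth closed subgroup $N\subset\underline{V_0}$. Write $V$ as the union of finite-dimensional spaces $V_0\subset V_1\subset\cdots$. Then $\underline V/N=\varinjlim\underline{V_n}/N$ is an ind-group, and it is an algebraic group if $\dim V<\infty$. Since $\sU_A/\sU_{A_0}$ is discrete, $\coker\lambda$ is a quotient of $\underline V/N$ by a discrete subsheaf.
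\end{proof}

We can now prove the main theorem.

\begin{theorem}[Theorem \ref{main}]\label{mainbody}
For every stack $X$, there is a presentation $\Pic^{\sn}_{X/K}\simeq G/E$ satisfying {\rm(i)--(iii)} of Theorem \ref{main}, with $G^0$ unique up to unique isomorphism. If $X$ is seminormal, then one may take $G=G_0$.
\end{theorem}

\begin{proof}
Use the chain of Lemma \ref{chain}. By Theorem \ref{seminormal}, $\sP_{X_0}$ is almost-representable. By \eqref{stepseq}, $\sP_{X_j}$ is an extension of a closed subsheaf of $\sP_{X_{j-1}}$ by $\coker\lambda$. Lemma \ref{cokerlambda} and Proposition \ref{permanence} show inductively that every $\sP_{X_j}$ is ind-almost-representable. Now apply Proposition \ref{presentation}.
\end{proof}

\section{Structure of the Picard functor}\label{structuresec}

In this section we study when the group $G$ of Theorem \ref{main} can be taken to be a scheme. Restriction to smooth schemes is exact, so almost-representability of $\sP_X$ implies that of $\Pic^+_{X/K}$. We therefore prove the positive assertions for the former and the negative ones for the latter.

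\begin{lemma}\label{obstruction}
Let $X'\to X$ be a morphism of stacks. Suppose that $\ker(\Pic^+_{X/K}\to\Pic^+_{X'/K})$ surjects onto the cokernel of a map $F\to\underline V$, with $F$ almost-representable and $V$ infinite-dimensional. Then $\Pic^+_{X/K}$ is not almost-representable.
\end{lemma}

\begin{proof}
An almost-representable sheaf is generated by finitely many sections over schemes of finite type. So its image in any $\underline V$ lies in $\underline{V_0}$ for some finite-dimensional $V_0\subset V$. Applied to $F$, this shows that the kernel in question surjects onto $\underline{V/V_0}$, with $V/V_0$ infinite-dimensional. By the same remark, the kernel is not almost-representable. We conclude by Theorem \ref{mainbody} and Proposition \ref{permanence}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{criteria}]
(i) Every $M$ in Lemma \ref{chain} has proper support, so every $V$ in \eqref{stepseq} is finite-dimensional. The induction in the proof of Theorem \ref{mainbody} then stays within the almost-representable sheaves.

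(ii) Steps of type (a) have $V=V'=0$, so we may assume that $X$ is reduced. If the non-seminormal locus is finite, apply (i). Otherwise $\Gamma(X^{\sn},\calO)/\Gamma(X,\calO)$ is infinite-dimensional, so $V$ is infinite-dimensional for some step $X'\to X''$. Every step has $V'=0$, so $\Pic^+_{X/K}\to\Pic^+_{X''/K}$ is surjective. Hence $\ker(\Pic^+_{X/K}\to\Pic^+_{X'/K})$ surjects onto $\coker\lambda$. Since $X'$ is reduced, $\sU_{X'}$ is almost-representable, and Lemma \ref{obstruction} applies.

(iii) The following argument replaces, in our global and possibly non-reduced setting, the exponential of Roberts and Singh for subintegral extensions \cite{rs}. Call a functor from $K$-algebras to abelian groups {\em linear} if it is isomorphic to $R\mapsto V\otimes R$ for some $V$. In characteristic $0$, linear functors are stable under kernels and cokernels, because additive polynomials are linear. They are also stable under extensions. Indeed, by Yoneda's lemma an extension of $\Ga$ by a linear functor is given by a symmetric polynomial $2$-cocycle, and in characteristic $0$ these are coboundaries. So such extensions split, and hence so do extensions of direct sums of copies of $\Ga$.

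With the chain of Lemma \ref{chain}, put
\[
N^i_j(R):=\mathbf H^i\bigl(X_R,[\mathbf G_{{\rm m},X_j}\to\mathbf G_{{\rm m},X_0}]\bigr),
\]
where the two sheaves are pushed forward to $X_R$ and placed in degrees $0$ and $1$. By \eqref{typea} and \eqref{typeb}, there is a long exact sequence relating $N^*_j$, $N^*_{j-1}$, and the linear functors $R\mapsto\rH^*(M)\otimes R$. Since $N_0^*=0$, all the $N^i_j$ are linear. The vector space underlying $N_m^i$ is its tangent space
\[
\mathfrak n^i:=\ker\bigl(N^i_m(K[\epsilon]/(\epsilon^2))\to N^i_m(K)\bigr)=\mathbf H^i\bigl(X,[\calO_X\to\nu_*\calO_{X^{\sn}}]\bigr).
\]
The condition in the theorem says exactly that $\dim\mathfrak n^1<\infty$. We have an exact sequence
\[
\sU_{X^{\sn}}\longrightarrow\underline{\mathfrak n^1}\longrightarrow\sP_X\longrightarrow\sP_{X^{\sn}}\longrightarrow\underline{\mathfrak n^2}.
\]
By Corollary \ref{units}, $\sU_{X^{\sn}}$ is an extension of a lattice by a torus, so its image in $\underline{\mathfrak n^1}$ is discrete. If $\dim\mathfrak n^1<\infty$, then $\sP_X$ is almost-representable by Theorem \ref{seminormal} and Proposition \ref{permanence}. Otherwise Lemma \ref{obstruction} applies.
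\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal}]
Put $\Omega:=\A^2\setminus\{0\}$, so that $\rH^1(\Omega,\calO)$ is infinite-dimensional. Let $A$ be a non-reduced Noetherian $K$-algebra, and let $N$ be the last nonzero power of its nilradical. For every $K$-algebra $R$, all functions, and hence all units, lift from $\Omega_{(A/N)\otimes R}$ to $\Omega_{A\otimes R}$. Therefore
\begin{equation}\label{punctured}
\ker\bigl(\Pic(\Omega_{A\otimes R})\to\Pic(\Omega_{(A/N)\otimes R})\bigr)=N\otimes\rH^1(\Omega,\calO)\otimes R .
\end{equation}

(i) If $X$ is seminormal, then so is $Y$, and Theorem \ref{seminormal} applies. Otherwise choose a non-seminormal affine open $\Spec A\subset X$. If $A$ is reduced, take $Y=\Spec A[t]$ and apply Theorem \ref{criteria}(ii). If it is not, take $Y=\Omega_A$ and apply \eqref{punctured} and Lemma \ref{obstruction}.

(ii) By Theorem \ref{mainbody}, $\sP_Y$ is generated by its sections over smooth schemes. So $\Pic^+_{Y/K}=0$ implies $\sP_Y=0$, which proves one direction.

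Conversely, suppose that $T_L$ is not seminormal for some finite $L/K$. Then $T$ has a strict henselization $S$ such that $A:=S\otimes_KL$ is not seminormal. Let $Y$ be $\A^1_L$ if $A$ is reduced, and $\Omega_L$ otherwise. For smooth $T'$ we have $\Pic(Y\times T')=\Pic(T'_L)$, so $\Pic^+_{Y/K}=0$. On the other hand, the stalk at $S$ of the sheaf in question is $\Pic(Y\times\Spec S)$. In the first case this is $\Pic(A[t])$, which is nonzero by the theorem of Traverso and Swan \cite[Th.\,1]{swan}. In the second it is $\Pic(\Omega_A)$, which is nonzero by \eqref{punctured}.
\end{proof}

Over perfect fields one can say more about $G$. The proof of the first assertion below follows the method of \cite[Props.\,6.4, 6.6]{ros}.

\begin{corollary}\label{semiab}
Let $X$ be a seminormal stack over a perfect field $K$. Then $G^0$ is a semi-abelian variety. In particular, if $K=\overline K$, then $\Pic(X)$ is an extension of a finitely generated group by a divisible group. If $K$ is algebraic over a finite field, then $\Pic^{\sn}_{X/K}$ is represented by a smooth group scheme.
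\end{corollary}

\begin{proof}
The last assertion holds because $G^t(K_s)$ is then torsion, so $E=0$. For the others, we may assume that $K=\overline K$. By Chevalley's theorem, it suffices to show that every homomorphism $f\colon\Ga\to\sP_X$ is zero.

Let $\pi$ be the structure map of $X$. The complex $\tau_{\le1}R\pi_*\Gm$ defines a class $\xi\in\Ext^2(\sP_X,\sU_X)$. Its value on $s\in\sP_X(T)$ is the obstruction in $\rH^2(T,\sU_X)$ to representing $s$ by a line bundle. By Corollary \ref{units}, $\sU_X$ is an extension of a lattice $D$ by a split torus. The image of $f^*\xi$ in $\Ext^2(\Ga,D)$ is torsion by Lemma \ref{exttorsion}, so it comes from $\Ext^1(\Ga,D/nD)$ for some $n>0$. It therefore vanishes after we compose $f$ with a suitable \'etale isogeny $\Ga\to\Ga$. Since $\rH^2(\A^1,\Gm)=0$, the map $f$ then comes from a line bundle on $X\times\A^1$.

For a seminormal affine scheme $Y$, pullback to $Y\times\A^1$ is bijective on units and on Picard groups \cite{traverso,swan}. By descent, every line bundle on $X\times\A^1$ comes from $X$. So $f$ is constant, hence zero.
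\end{proof}

\begin{example}\label{nsexample}
Let $K$ be algebraically closed of characteristic $p$. We construct an integral separated $K$-scheme $X$ of finite type for which $\Pic(X)/G^0(K)$ is not finitely generated. We use Ferrand's pinching theorem \cite[Ths.\,2.2, 5.4]{ferrand}. If $Z'\subset Y$ is a closed subscheme and $Z'\to Z$ is finite, with $Y$ and $Z$ quasi-projective, then the pushout $Y\sqcup_{Z'}Z$ is a scheme with structure sheaf $\calO_Y\times_{\calO_{Z'}}\calO_Z$. Line bundles on $Y$ and $Z$ that are identified over $Z'$ glue to a line bundle on it. It is of finite type by the Artin--Tate lemma.

Put
\[
B:=K[t,x,y,a]/(xy,\ ax,\ y^2,\ a^2,\ x^p-ay),\qquad C:=K[t,\eta]/(\eta^2).
\]
Then $B$ is free over $K[t]$ with basis $1,x,\dots,x^p,y,a$. Define finite $K$-algebra maps $d_0,d_1\colon B\to C$ by
\[
d_0\colon(t,x,y,a)\mapsto(t,0,\eta,0),\qquad d_1\colon(t,x,y,a)\mapsto(t^p,\eta,0,0).
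\]
Their equalizer $A$ is an algebra over $\Lambda:=K[a]/(a^2)$. Let $\mathcal D\subset\mathbf G_{{\rm a},\Lambda}$ be the finite flat group scheme $\{z^p=az\}$.

Let $R$ be a reduced $K$-algebra with connected spectrum. Any $z\in\mathcal D(B\otimes R)$ is nilpotent, so it has the form
\[
z=fx+gy+ha+\sum_{i=2}^ph_ix^i,\qquad f,g,h,h_i\in R[t].
\]
The equation $z^p=az$ says that $g=f^p$. The condition $z\in A\otimes R$ says that $g(t)=f(t^p)$. Together they force $f\in\F_p[t]$, and every such $f$ occurs. So $z\mapsto f$ is a surjection from the sheaf $\mathscr H\colon T\mapsto\mathcal D(A\otimes\Gamma(T,\calO))$ onto the constant sheaf $\F_p[t]$.

Next we realize $A$ as a ring of global functions. For $i=0,1$, the map $d_i$ and the coordinates $[1:t:\eta:i]$ give disjoint closed immersions $\Spec C\to\P^3_B$. Let $S$ be the pinching that identifies the two copies of $\Spec C$. Then $\Gamma(S,\calO)=A$. The bundle $\calO(1)$, trivialized on both copies by the first coordinate, descends to $S$. The first coordinate descends to a section with affine nonvanishing locus. So does every form of positive degree that vanishes on both copies. These loci cover $S$, so $S$ is quasi-projective.

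By a theorem of Raynaud \cite[Th.\,3.1.1]{bbm}, the Cartier dual $\mathcal D^\vee$ embeds in a projective abelian scheme $\mathcal A$ over $\Lambda$. Put $Z':=\mathcal A\times_\Lambda S$ and $Z:=(\mathcal A/\mathcal D^\vee)\times_\Lambda S$. Both are quasi-projective, and $Z'\to Z$ is a $\mathcal D^\vee$-torsor. Functions on an abelian scheme come from the base, so the descent data on the trivial bundle are the characters of $\mathcal D^\vee$, and distinct ones are non-isomorphic. Hence $\ker(\sP_Z\to\sP_{Z'})=\mathscr H$.

Finally, embed $Z'$ as a nowhere dense closed subscheme of an open $Y\subset\P^N$, and let $X:=Y\sqcup_{Z'}Z$. The map $Y\to X$ is finite and surjective, and it is injective on structure sheaves. So $X$ is integral and separated. By gluing of line bundles, $F:=\ker(\sP_X\to\sP_Y)$ surjects onto $\mathscr H$, and hence onto $\F_p[t]$. The sheaf $\sP_Y$ is discrete. So each connected group $G_n^0$ maps into $F$, and then to zero in $\F_p[t]$. Thus $\F_p[t]$ is a subquotient of $\Pic(X)/G^0(K)$, which is therefore not finitely generated.
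\end{example}

\end{document}
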